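\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\vv}{\mathsf{v}}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\Pr}{\operatorname{Pr}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\St}{\operatorname{St}}
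\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Integral and modular intersection cohomology of\\ uniform reciprocal planes}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
We show that the integral intersection cohomology groups of the symmetric reciprocal plane are dual Specht lattices, and we compute the mod $p$ intersection Betti numbers for every prime $p$. For a uniform matroid of any rank, we give an explicit complex that computes intersection cohomology over $\Z$ or any field, and a closed formula for the $p$-Kazhdan-Lusztig polynomial.
\end{quote}}

\section{Introduction}
Fix $m,d\geq1$ and put $n=m+d$. Let $V\subset\C^n$ be a $d$-dimensional subspace on which any $d$ of the coordinates $\xi_1,\dots,\xi_n$ are independent. Let $Y$ be its closure in $\bP:=(\mathbb P^1)^n$, and let $X_{m,d}\subset Y$ be the open set where no coordinate is zero. This cone is the {\bf reciprocal plane} of the uniform matroid of rank $d$ on $n$ elements, and $P_{m,d}(t):=\sum_i t^i\dim\IH^{2i}(X_{m,d};\C)$ is the Kazhdan-Lusztig polynomial of that matroid \cite{EPW}.

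For $m=1$ we take $V=\{\sum\xi_i=0\}$ and obtain the {\bf symmetric reciprocal plane} $X_n$, on which $S_n$ acts. Write $V_\lambda$ for the irreducible complex representation of $S_n$ indexed by $\lambda$, and $S^\lambda$ for the Specht lattice spanned over $\Z$ by polytabloids \cite{Jam}. The complex case was settled by Proudfoot, Wakefield and Young \cite{PWY} for $m=1$, and by Gedeon, Proudfoot and Young \cite{GPY} in general.

\begin{theorem}[\cite{PWY,GPY}]\label{old}
We have $\IH^{2i}(X_n;\C)\cong V_{[n-2i,2^i]}$. For $0<i<d/2$, the coefficient of $t^i$ in $P_{m,d}(t)$ is $\sum_{b=1}^{\min(m,d-2i)}\dim V_{[n-2i-b+1,\,b+1,\,2^{i-1}]}$.
\end{theorem}

Later extensions, such as \cite{GXY,KNPV}, also work in characteristic zero. Our first result removes this restriction from the theorem of \cite{PWY}. For a prime $p$, let $C^p_i$ be the number of Dyck paths with $2i$ steps and height at most $p-2$.

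\begin{theorem}\label{main}
Let $n\geq 2$. The following groups vanish unless $0\leq j\leq n-2$, and in that range they are as follows.
\begin{enumerate}
\item[{\em(1)}] $\IH^j(X_n;\Z)=0$ for odd $j$, and $\IH^{2i}(X_n;\Z)\cong\operatorname{Hom}(S^{[n-2i,2^i]},\Z)$ as $\Z S_n$-modules.
\item[{\em(2)}] $\dim\IH^j(X_n;\F_p)=\epsilon_j+e_{n,j/2}$. Here $\epsilon_j$ is $1$ if $j\geq2(p-2)\lfloor (n-j)/2\rfloor$ and $0$ otherwise, $e_{n,j/2}=0$ for odd $j$, and
$$e_{n,i}=\sum_{l=0}^i(-1)^l\binom{n-1-l}{2i-2l}C^p_{i-l}\;-\;\eta,$$
where $\eta=(-1)^{i-rp}$ if $n-i\in\{rp,rp+1\}$ for an integer $r$ with $i\geq r(p-2)$, and $\eta=0$ otherwise.
\end{enumerate}
\end{theorem}

For example, every group in this range is one-dimensional when $p=2$, and the mod $3$ Betti numbers of $X_6$ are $1,0,9,1,2$.

In characteristic $p$, the analogue of $P_{m,d}(t)$ comes from the parity sheaf of $Y$ \cite{JMW}. Braden, Huh, Matherne, Proudfoot and Wang \cite[\S1.2]{BHMPW} defined the resulting {\bf $p$-Kazhdan-Lusztig polynomial} for every matroid. They computed its linear term, and noted that they know no combinatorial algorithm for the other terms. Our second result gives every term, for every uniform matroid and every prime.

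\begin{theorem}\label{pKL}
We have $\displaystyle{}_pP_{m,d}(t)=P_{m,d}(t)+\sum_{k=1}^{\lfloor d/2\rfloor}\binom{n}{m+2k}\kappa_p(m,k)\,t^k$, where
$$\kappa_p(m,k)=\theta+\sum_{1\leq r\leq k/p}\dim V_{[k+pr,\;k+1-pr,\;1^{m-1}]}.$$
Here $\theta=0$ if $p\nmid m+k$, and if $m+k=qp$ then
$$\theta=\sum_{l=0}^{k-1}(-1)^l(l+1)\binom{m+2k-2-l}{2k-2-2l}C^p_{k-1-l}\;+\;(-1)^m\max(0,\,2q-m-1).$$
\end{theorem}

\begin{corollary}\label{good}
We have ${}_pP_{m,d}=P_{m,d}$ if and only if $p\nmid(m+1)(m+2)\cdots(m+\lfloor d/2\rfloor)$.
\end{corollary}

\begin{remark}
It is natural to hope that integral intersection cohomology is torsion-free for all uniform matroids. This is false: $\IH^3(X_{2,4};\Z)$ has $3$-torsion (Proposition \ref{torsion}). For $m\geq2$, Theorem \ref{complex} computes $\IH^*(X_{m,d};\Z)$ and $\IH^*(X_{m,d};\F_p)$ by an explicit finite complex, but we do not have closed formulas for these groups.
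\end{remark}

\begin{remark}
The authors of \cite{PWY} remark that they see no reason for $\IH^{2i}(X_n;\C)$ to be irreducible. Section \ref{sec:lat} identifies it, up to sign, with a space of highest weight vectors for $\mathfrak{gl}(2|1)$ in $(\C^{2|1})^{\otimes n}$. Such a space is irreducible by super Schur-Weyl duality \cite{BR}.
\end{remark}

\begin{remark}
The functor $\VV$ below is a form of the Radon transform of \cite{BBM}. Cutting symmetric powers of $\C$ along rays is an idea that goes back to Fox and Neuwirth; see \cite{KaS} for its use with perverse sheaves. The number $\kappa_p(1,k)$ is the corank of an inclusion matrix, so it is also given by Wilson's theorem \cite{Wil}. The partitions in Theorem \ref{pKL} are conjugate to those found in \cite{GXY} for inverse Kazhdan-Lusztig polynomials.
\end{remark}

Section \ref{sec:der} translates the topology into linear algebra. Section \ref{sec:lat} works over $\Z$ and proves Theorem \ref{main}(1). Section \ref{sec:par} constructs the parity sheaf. Section \ref{sec:num} carries out the mod $p$ dimension counts that give the remaining statements.

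\section{Deriving the complex}\label{sec:der}
Let $R$ be $\Z$ or a field. Let $W$ be the free $R$-module on two even letters $x,y$ and one odd letter $z$. Define operators
$$\vv:x\mapsto z,\qquad \cc:z\mapsto y,\qquad N:x\mapsto y,$$
each killing the other two letters, and extend them to tensor powers as derivations with the Koszul sign rule. Then $\cc^2=\vv^2=0$ and $\cc\vv+\vv\cc=N$, and $N$ commutes with $\cc$ and $\vv$. A vector is {\bf primitive} if $\cc$ and $\vv$ both kill it.

A word with $\alpha$ letters $x$, $\gamma$ letters $y$ and $\ell$ letters $z$ has {\bf weight} $\gamma-\alpha$ and {\bf level} $\ell$. We write weights as superscripts. The cohomology of $\cc$ is spanned by $x\cdots x$ and that of $\vv$ by $y\cdots y$, so both operators are exact in positive level. Pairing $x$ with $y$ and $z$ with itself defines a {\bf duality}, which negates weights and makes $\cc$ adjoint to $\vv$.

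A {\bf cube} is a family of finitely generated modules $A_S$, for $S\subset[n]$, with maps $\partial_i:A_S\to A_{S\cup i}$ and $\partial_i':A_{S\cup i}\to A_S$ for $i\notin S$. We require that $\partial_i'\partial_i=0$ and that maps with different indices commute. Cubes are modules over an algebra $\cB$, in which the elements $N_i:=\partial_i\partial_i'$ are central.

Let $\St(A)$ be the complex with $A_S$ in degree $|S|-n$ and differential $\partial=\sum_i(-1)^{|S\cap[i]|}\partial_i$. Let $\Cost(A)$ be the analogous complex with $A_S$ in degree $n-|S|$ and differential $\partial'=\sum\pm\partial_i'$.

The modules $W^{\otimes S}$ form a cube, in which $\partial_i$ inserts $y$ in position $i$ and $\partial_i'$ takes the coefficient of $x$ in position $i$. Both maps raise weight by one and commute with $\cc$ and $\vv$. In level $m$, consider the cubes
$$Z:=\ker\vv,\qquad Z':=\coker\cc,$$
and the natural map $\pi:Z\to Z'$. Its kernel $\Pr$ is the cube of primitive vectors of level $m$.

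\begin{lemma}\label{acyclic}
The complexes $\St(Z)$ and $\St(Z')$ are exact wherever $\gamma\geq1$. The complexes $\Cost(Z)$ and $\Cost(Z')$ are exact wherever $\alpha\geq1$.
\end{lemma}

\begin{proof}
Fixing the set of positions occupied by $x$ or $z$ splits $\St(Z)$ into summands. Each is a module tensored with a power of the acyclic complex $R\to Ry$, and the zeroth power occurs only with $\gamma=0$. The same holds for $\St(W^{\otimes\bullet})$.

Let $Z'(\ell)$ be the cokernel of $\cc$ in level $\ell$. The map $\cc$ embeds $Z'(\ell+1)$ in the level $\ell$ part of $W^{\otimes\bullet}$, raising $\gamma$ by one, with quotient $Z'(\ell)$. Hence $\St(Z'(\ell))$ and $\St(Z'(\ell+1))$ have the same cohomology at each $\gamma\geq1$, and this vanishes for $\ell>n$. The second statement is dual to the first.
\end{proof}

We recall from \cite{GGM} the description of a perverse sheaf $E$ on $\C$ that is locally constant away from $0$. Let $r,r'$ be opposite closed rays from $0$. Let $\Psi$ be the generic stalk of $\mathcal H^{-1}(E)$, and let $\Phi:=\H^0_c(r,E)\cong\H^0_{r'}(\C,E)$; the corresponding groups in other degrees vanish. Then $E$ is determined by the connecting maps
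$$\cc:\Psi=\H^{-1}(\C\setminus r',E)\to\Phi,\qquad \vv:\Phi\to\H^1_c(\C\setminus r,E)=\Psi,$$
and the monodromy of $\Phi$ is $1\pm\cc\vv$.

Let $\Xi$ be the perverse sheaf with $\Psi=Rz$ and $\Phi=R\{x,y\}$, extended to $\mathbb P^1$ so as to be constant near $\infty$. Let $\delta$ be the skyscraper at $0$. The map $\partial:\delta\to\Xi$, $1\mapsto y$, has as its cokernel the $*$-extension of $R[1]$ from $\mathbb P^1\setminus0$. The map $\partial':\Xi\to\delta$, $x\mapsto1$, has as its kernel the $!$-extension.

Choose $a\in\C^n$ such that the hyperplanes $\xi_i=a_i$ of $V$ are in general position. Let $T_S$ be the translate by $a$ of the external product with $\Xi$ in the positions of $S$ and $\delta$ elsewhere. Together the $T_S$ form a perverse sheaf of $\cB$-modules, so
$$\VV(F)_S:=R\Gamma(\bP,T_S\otimes F)[-n]$$
defines a triangulated functor from constructible complexes on $\bP$ to $D^b(\cB)$. Let $O_S\subset\bP$ be the cell on which exactly the coordinates in $S$ are infinite. Let $\mathcal D$ be the category of complexes constructible with respect to these cells.

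\begin{lemma}\label{equiv}
The functor $\VV:\mathcal D\to D^b(\cB)$ is a $t$-exact equivalence. The stalk and costalk of $F\in\mathcal D$ at $O_{[n]}$ are $\St(\VV F)$ and $\Cost(\VV F)$. At a point of $O_{S}$ they are given by the same complexes, using only subsets of $S$.
\end{lemma}

\begin{proof}
For $n=1$, the cone of $\partial$ on $\VV F$ is $R\Gamma(\mathbb P^1\setminus a,F)$, which is the stalk at $\infty$. The cocone of $\partial'$ is $R\Gamma_c(\mathbb P^1\setminus a,F)$, which is the costalk. Taking external products of $\delta\to\Xi$ and of $\Xi\to\delta$ gives the general formulas.

Again for $n=1$, the skyscraper at $\infty$ goes to the cube $(0,R)$. The $!$- and $*$-extensions of $R_\C[1]$ go to $(R,R)$, with $\partial$ and $\partial'$ invertible, respectively. The standard objects $\Delta_S$ and costandard objects $\nabla_S$ of $\mathcal D$ go to external products of these cubes.

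On both sides, $R\operatorname{Hom}(\Delta_S,\nabla_{S'})$ is $R$ if $S=S'$ and zero otherwise, and $\VV$ preserves the generator. Each of the two families generates the category, so $\VV$ is an equivalence. The standard objects generate the nonpositive part of the $t$-structure on both sides, so $\VV$ is $t$-exact.
\end{proof}

Put $u_i=1\pm N_i$, with a fixed sign specified below, and $\beta_i=u_1\cdots u_{i-1}$. Let $\sigma$ be the automorphism of $\cB$ that multiplies $\partial_i$ by the central unit $\beta_i$ and fixes $\partial_i'$. Rescaling $A_S$ by $\prod_{i\in S}\beta_i$ shows that Lemma \ref{equiv} also holds for $\sigma^*\VV$.

Let $\Delta$ and $\nabla$ be the $!$- and $*$-extensions of $R_V[d]$ to $\bP$. They are perverse, since $V$ is affine.

\begin{proposition}\label{geom}
The functor $\sigma^*\VV$ takes the natural map $\Delta\to\nabla$ to $\pi:Z\to Z'$.
\end{proposition}

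\begin{proof}
Write $T=T_S$. Every construction below is natural in the factors of $T$, and so respects the cube structure.

{\em Step 1: reduction to a symmetric power.}
Let $\xi\in Y\setminus V$, and let $J$ be its set of finite coordinates. Then $|J|<d$, so $V\to\C^J$ has a linear section. Translating by this section exhibits $\nabla$, near $\xi$, as an external product whose factor on $\C^J$ is constant. Near $\xi$, the sheaf $T$ is pulled back from $\C^J$. Thus $T\otimes\nabla$ is the $*$-extension of its restriction to $V$, and the map that we must compute is
$$R\Gamma_c(V,T)[-m]\to R\Gamma(V,T)[-m].$$

The hyperplanes $\xi_i=a_i$ and the hyperplane at infinity have normal crossings. The map is therefore locally constant on the connected space of admissible pairs $(V,a)$. So we may take $V$ to be the space of monic polynomials $g$ of degree $d$, with $\xi_i-a_i=g(t_i)$ for real numbers $t_1<\dots<t_n$. Taking roots, $V=\Sym^d\C$.

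Let $B$ be an open square containing the $t_i$, and let $B'$ be $\bar B$ without its top edge. After an isotopy, our map is the composite
$$\H_c^*(\Sym^dB,T)\to\H_c^*(\Sym^dB',T)\to\H^*(\Sym^d\bar B,T).$$
The pullbacks of $\Xi$ and $\delta$ along $(\xi,s)\mapsto e^s\xi$ are canonically constant in $s$. We may therefore discard any factor of $g(t_j)$ for which a continuous logarithm has been chosen.

{\em Step 2: compact supports.}
Let $r_j\subset B$ be the vertical segment going up from $t_j$, and let $\Omega=B\setminus\bigcup r_j$, an open disc. Choose a branch of $\log(t_j-\zeta)$ for $\zeta\notin r_j$. Filter $\Sym^dB$ by the number of roots on $\bigcup r_j$.

A piece with two or more roots on one segment has no compactly supported cohomology, because $T$ is locally constant as the highest of these roots moves along a closed half-line. The other pieces are
$$\Theta_I=\prod_{i\in I}r_i\times\Sym^{d-|I|}\Omega,\qquad |I|\leq d.$$
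By the K\"unneth formula, $\Theta_I$ contributes the tensor product $F_I$ of the modules $\Phi$ for $i\in I$ and $\Psi$ for $i\notin I$, in degree $d-m-|I|$. For fixed $|I|$, the sum of the $F_I$ is the level $n-|I|$ part of $W^{\otimes S}$.

The differential $F_I\to F_{I\setminus i}$ can be computed on the open set where one root lies in a thin neighborhood of $r_i$ and the others avoid its closure. All the other logarithms are continuous there, so the differential is $\vv$ in position $i$, with its Koszul sign. Since $\vv$ is exact in positive level, $\H^*_c(\Sym^dB,T)=Z_S$, in degree $-m$.

{\em Step 3: forgetting supports.}
Apply Step 2 to the Verdier dual of $T$, using the downward segments $r_j'$ and logarithms defined off them. It follows that $\H^*(\Sym^d\bar B,T)=Z'_S$. This group is a quotient of the sum of the local cohomology groups $F_I$ along the compact sets $\Theta_I'=\prod_{i\in I}r_i'$ with $|I|=d$.

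Next apply Step 2 to $B'$. Now $\Omega$ is replaced by a closed half-plane, whose positive symmetric powers have no compactly supported cohomology. So restriction to the sets $\Theta_I$ with $|I|=d$ identifies $\H_c^*(\Sym^dB',T)$ with $\bigoplus_{|I|=d} F_I$.

The set $\Theta_I'$ misses $\Theta_{I'}$ for $I'\neq I$. The map from local cohomology along $\Theta_I'$ to $\H^*_c(\Theta_I,T)$ is a product of the isomorphisms $\H^0_{r'}\cong\H^0_c(r)$, apart from the change of logarithms. Normalize the two branches of $\log(t_j-\zeta)$ to agree to the left of $t_j$; to the right they then differ by one turn. The change of logarithms thus acts on $F_I$ by $\prod u_j$, taken over all pairs $j<i$ in $I$, where $u_j=1\pm N_j$ is the monodromy in the appropriate direction.

Write $\cc_i$ for the term of $\cc$ in position $i$. Since $u_j$ fixes $y$ and $z$, this change conjugates $\cc$ into $\tilde\cc:=\sum\beta_i\cc_i$. Hence $\VV(\Delta)\to\VV(\nabla)$ is the natural map $\ker\vv\to\coker\tilde\cc$.

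{\em Step 4: untwisting.}
Define an automorphism $\varphi$ of each $W^{\otimes S}$ recursively. If $i=\max S$, put
$$\varphi(w\otimes x)=\varphi(w)\otimes x,\qquad \varphi(w\otimes z)=\varphi(w)\otimes z,\qquad \varphi(w\otimes y)=\beta_i\varphi(w)\otimes y.$$
Induction gives $\varphi\vv=\vv\varphi$, $\varphi\cc=\tilde\cc\varphi$, $\varphi\partial_i'=\partial_i'\varphi$ and $\varphi\partial_i=\beta_i\partial_i\varphi$. So $\varphi$ is the required isomorphism.
\end{proof}

Let $\cC$ be the cone of $\Delta\to\nabla$. It is $V$-equivariant and supported on $Y\setminus V$. This set is the union of the cells $O_S$ with $|S|>m$, each of which is a $V$-orbit, so $\cC\in\mathcal D$. Let $\cK={}^p\mathcal H^{-1}(\cC)$ be the kernel of $\Delta\to\nabla$.

\begin{theorem}\label{complex}
The group $\IH^j(X_{m,d};R)$ is the cohomology of $\St(\Pr)$ at the term $|S|=m+j+1$.
\end{theorem}

\begin{proof}
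By definition the intersection complex of $Y$ is $\Delta/\cK$. Since $X_{m,d}$ is a cone, $\IH^j(X_{m,d};R)$ is the degree $j-d$ stalk of $\Delta/\cK$ at $O_{[n]}$. The stalk of $\Delta$ there is zero, so this is the degree $j-d+1$ stalk of $\cK$. Finally, $\sigma^*\VV(\cK)=\Pr$ by Lemma \ref{equiv} and Proposition \ref{geom}.
\end{proof}

\section{Lattices}\label{sec:lat}
Let $m=1$ and $\Phi=R\{x,y\}$. The map $\vv:\Phi^{\otimes S}\to Z_S$ is onto with kernel $Ry^{\otimes S}$, and $\cc\vv=N$ on $\Phi^{\otimes S}$. Thus $\Pr_S\cong\ker(N|\Phi^{\otimes S})/Ry^{\otimes S}$, and the subcube $Ry^{\otimes S}$ has acyclic $\St$. Writing $z$ in the positions outside $S$ turns $\St(\Phi^{\otimes\bullet})$ into $(W^{\otimes n},\cc)$. With $K=K_n:=\ker(N|W^{\otimes n})$, Theorem \ref{complex} becomes
\begin{equation}\label{corank1}
\IH^j(X_n;R)\;\cong\;\text{the level $n-j-2$ part of }\H(K,\cc).
\end{equation}
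The proof of Proposition \ref{geom} broke the symmetry, so we next restore it.

\begin{lemma}\label{equivariant}
For $R=\Z$, the isomorphism \eqref{corank1} can be chosen $S_n$-equivariant, where $S_n$ acts on $W^{\otimes n}$ by the Koszul rule twisted by the sign character.
\end{lemma}

\begin{proof}
Take $a=(1,\dots,1)$ and $f=\sum(\xi_i-1)$, so that $V$ is a generic fiber of $f$. Then $\VV(\cK)_S$ is the kernel of $\Psi(f_!T_S)\to\Psi(f_*T_S)$.

The Fourier-Sato transform commutes with external products \cite[3.7.15]{KS}. Concretely, restriction from $\{\operatorname{Re}f\geq0\}$ to $\prod\{\operatorname{Re}\xi_i\geq1\}$ identifies $\Phi(f_!T_S)$ with $\Phi^{\otimes S}$. This identification is compatible with permutations, and the monodromy becomes $\exp(\pm N)$, whose fixed vectors are $\ker N$.

The groups $\H^*_c(\C^n,T_S)=\Z y^{\otimes S}$ and $\H^*(\C^n,T_S)$ lie in degree zero. So $\vv$ is onto for $f_!T_S$, with kernel $\Z y^{\otimes S}$, and $\cc$ is injective for $f_*T_S$. The first fact identifies the kernel of $\cc$ for $f_!T_S$ with $\ker N/\Z y^{\otimes S}$. The second shows that this kernel lies in $\VV(\cK)_S$. It is saturated in $\Psi(f_!T_S)$, and has the same rank as $\VV(\cK)_S$ by Proposition \ref{geom}, so the two are equal.

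Now take stalks as in Lemma \ref{equiv}. The sign character comes from permuting the $n$ shifts $[1]$ in the cokernels of $\partial$.
\end{proof}

We write elements of $W^{\otimes n}$ as $e=e_x\otimes x+e_y\otimes y+e_z\otimes z$. Then $e\in K$ if and only if $e_x,e_z\in K_{n-1}$ and $e_x=-Ne_y$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Specht lattices are saturated in their permutation modules, by the standard basis theorem \cite{Jam}. Together with the representation theory of $\mathfrak{sl}_2$ over $\mathbb Q$, this shows that $K^w=0$ for $w<0$. It also shows that, for $w\geq0$, $K^w$ is spanned by permutations of the vectors $(xy-yx)^{\otimes\alpha}\otimes y^{\otimes w}\otimes z^{\otimes\ell}$. If $w\geq1$, such a vector lies in the image of $N$, as one sees by replacing one factor $y$ with $x$.

We show by induction on $n$ that every cycle $e\in K^w$ with $w\geq1$ is a boundary. The coefficient $e_x$ is a cycle in $K_{n-1}^{w+1}$, so $e_x=\cc b$ for some $b\in K^w_{n-1}$. Write $b=Nb'$. Subtracting the boundary of $b\otimes x-b'\otimes y\in K$, we may assume that $e_x=0$. Then $e_y\in K_{n-1}$ and $e=\pm\cc(e_y\otimes z)$.

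Hence $\H(K,\cc)$ is the lattice of cycles in $K^0$. It has no part with $j$ odd. Its part with $j=2i$ is a sublattice of the permutation module $M^\mu$, where $\mu=[i+1,i+1,1^{n-2i-2}]$. With $\cc':z\mapsto x$, the polytabloids of shape $\mu$ are the permutations of
\begin{equation}\label{tabloid}
\cc\cc'(z^{\otimes(n-2i)})\otimes(xy-yx)^{\otimes i},
\end{equation}
and these are killed by $N$ and $\cc$. Our lattice therefore contains the saturated lattice $S^\mu$, and has the same rank by Theorem \ref{old}. So it equals $S^\mu$. Finally, $S^\mu\otimes\operatorname{sgn}$ is dual to the Specht lattice of the conjugate partition $[n-2i,2^i]$.
\end{proof}

\begin{proposition}\label{torsion}
The group $\IH^3(X_{2,4};\Z)$ has $3$-torsion.
\end{proposition}

\begin{proof}
Consider the summand $\alpha=1$ of our complexes. By Lemma \ref{acyclic}, the cohomology of $\St(\Pr)$ at $\gamma=3$, which is a summand of $\IH^3$, equals that of $\St(\coker\pi)$ at $\gamma=1$. The map $\vv$ identifies $\coker\pi$ with the span of the words of level $3$ without $x$, modulo the image of $\vv\cc$.

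For $|S|=3$ this group is $\Z$. For $|S|=4$ it is generated by the four terms of $\cc(z^{\otimes S})$, and the relations say that any three of them sum to zero. So the four terms are equal and the group is $\Z/3$. For $|S|=5$, each term of $\cc(z^{\otimes S})$ yields in this way a generator $g_i$ with $3g_i=0$. The identity $\cc^2=0$ gives $g_i=-g_j$ for all $i\neq j$, so the group is zero.

We are left with the cokernel of the incidence map $\Z^{20}\to(\Z/3)^{15}$ from $3$-subsets of $[6]$ to $4$-subsets. Each $3$-subset lies in three $4$-subsets, so the sum of the coordinates vanishes on the image.
\end{proof}

\section{Parity sheaves}\label{sec:par}
Let $R$ be a field of characteristic $p\geq0$. The parity sheaf of $Y$ is the unique indecomposable extension of $R_V[d]$ that is constructible with respect to the $V$-orbits and has all stalks and costalks in degrees congruent to $d$ modulo $2$ \cite{JMW}. Let $\kappa_p(m,k)$ now denote the dimension of the space of primitive vectors of weight $0$ and level $m$ in $W^{\otimes(m+2k)}$. We evaluate it in Section \ref{sec:num}.

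\begin{proposition}\label{parity}
We have ${}_pP_{m,d}(t)=P_{m,d}(t)+\sum_{k\geq1}\binom n{m+2k}\kappa_p(m,k)\,t^k$.
\end{proposition}

\begin{proof}
For each $S$, choose a complement $Z^\circ_S$ to $\Pr^0_S$ in $Z^0_S$. Then $Z_+:=Z^\circ\oplus Z^{\geq1}$ and $Z'_+:=Z'^{\,\geq0}$ are subcubes. Lemma \ref{equiv} and Proposition \ref{geom} give a distinguished triangle $\cF\to\cG\to\cC$ in $\mathcal D$, in which $\cG$ corresponds to the cone of $Z_+\to Z_+'$ and $\cF[1]$ to the cone of $Z/Z_+\to Z'/Z'_+$. Both cones are acyclic for $|S|\leq m$, so $\cF$ and $\cG$ are supported on $Y\setminus V$.

Let $\cE$ be the cocone of $\nabla\to\cC\to\cF[1]$. It extends $R_V[d]$, and its $!$- and $*$-restrictions to $Y\setminus V$ are $\cF$ and $\cG$. We claim that $\cE$ is the parity sheaf.

Fix $\alpha$. By Lemma \ref{acyclic}, $\St(Z_+)$ has cohomology only in weights $0$ and $1$, and $\St(Z_+')$ only in weight $0$. The induced map in weight $0$ is injective, because $\pi$ is injective on $Z^\circ$. So this summand of the stalk of $\cG$ lies in the single degree $2\alpha-d$.

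Similarly, fix $\gamma$. The complex $\Cost(Z/Z_+)$ has cohomology only in weights $-1$ and $0$, and $\Cost(Z'/Z_+')$ only in weight $-1$. The induced map in weight $-1$ is injective. Indeed, if $\partial'e\in Z^\circ$ and $\pi e$ is a boundary, then $\pi\partial'e=0$, so $\partial'e=0$, so $e$ is a boundary. This summand of the costalk of $\cF$ therefore lies in the single degree $d-2\gamma$. The same arguments apply at every cell, so $\cE$ satisfies the parity condition.

The map $\VV(\cG)\to\VV(\cC)$ is injective on cohomology, because $\pi(Z_+)=\pi(Z)\cap Z_+'$. Hence $\VV(\cF)\to\VV(\cG)$ is zero on cohomology. It follows that $\cE$ has no summand supported on $Y\setminus V$, and the claim is proved.

The stalk of $\cE$ at $O_{[n]}$ has Poincar\'e polynomial ${}_pP_{m,d}(t)$. To see this, recall from \cite[Theorem C and \S1.2]{BHMPW} that the Poincar\'e polynomial of the hypercohomology of $\cE$ is $\sum_Ft^{\operatorname{rk}F}\,{}_pP_{m,d-\operatorname{rk}F}(t)$, summed over flats $F$. Filtering by orbits gives the same expression in terms of stalks. The stalk at a flat is the one attached to the corresponding contraction, so we may use induction on $d$.

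The coefficient of $t^k$ is thus, up to sign, the Euler characteristic of the summand $\alpha=k$ of the stalk of $\cG$. The graded dimensions of $Z$ and $Z'$ do not depend on $R$. The only dependence on $R$ comes from $Z^\circ$, and it contributes $\binom n{m+2k}\kappa_p(m,k)$. In characteristic zero the polynomial is $P_{m,d}(t)$. Taking $d=2k$, its coefficient of $t^k$ is $\kappa_0(m,k)$, which vanishes because $\deg P_{m,d}<d/2$.
\end{proof}

\section{Numbers}\label{sec:num}
Let $R=\F_p$ and $M=M_n=W^{\otimes n}$ with $n\geq1$. Put
$$K=\ker N,\qquad Q=\coker N,\qquad K'=N^{p-1}M\subset K,\qquad \bar K=K^0/K'^{\,0}.$$
Write $\H$ for cohomology with respect to $\cc$. The {\bf position} of a homogeneous vector is the pair (weight, level).

Let $J_b$ be the graded Jordan block for $N$ of size $b$, centered at weight $0$. The Clebsch-Gordan rule gives $J_b\otimes J_2=J_{b-1}\oplus J_{b+1}$ for $b<p$, and any tensor product with a free $\F_p[N]/N^p$-module is free. So $M$ is a sum of free modules and blocks $J_b$ with $b<p$, and the latter are counted by paths. We read off the following facts.
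\begin{enumerate}
\item[(a)] $K^w=K'^{\,w}$ unless $0\leq w\leq p-2$.
\item[(b)] The surjection $N^{p-1}:Q^w\to K'^{\,w+2p-2}$ is bijective unless $2-p\leq w\leq0$.
\item[(c)] $K^0\cap NM=K'^{\,0}$ and $K^1\subset NM$. The level $n-2k$ part of $\bar K$ has dimension $\binom n{2k}C^p_k$.
\end{enumerate}
We will also use the following criterion.
\begin{enumerate}
\item[(d)] An element $e\in K^0$ lies in $K'$ if and only if $e_x$ and $e_z$ lie in $K'_{n-1}$.
\end{enumerate}
Necessity is clear. For sufficiency, subtract elements $N^{p-1}(b\otimes x)$ and $N^{p-1}(b\otimes z)$ to arrange that $e_x=e_z=0$. Then $e_y\in K^{-1}_{n-1}$, and (a) applies.

\begin{lemma}\label{periodic}
The groups $\H(K)$ and $\H(Q)$ vanish in positive weights. In negative weights, $\H(Q)$ has a basis with one class in each of those positions
$$(2r(p-1)-n,\;2r),\qquad(2r(p-1)+1-n,\;2r+1),\qquad r\geq0,$$
whose weight is negative. For $w\leq p-2$ we have $\H(K')^w\cong\H(Q)^{w-2p+2}$. The same holds for any graded summand of $M$ under $\cc$ and $N$ that contains $x^{\otimes n}$.
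\end{lemma}

\begin{proof}
The last isomorphism follows from (b). Since $\H(M)$ is spanned by $x^{\otimes n}$, the exact sequence $0\to K\to M\to M\to Q\to0$ identifies $\H(Q)$ in position $(w,\ell)$ with $\H(K)$ in position $(w,\ell-2)$. The only exceptions are two extra classes of $\H(Q)$, in positions $(-n,0)$ and $(1-n,1)$.

By (a) and (b), we have level-preserving isomorphisms $\H(Q)^w\cong\H(K)^{w+2p-2}$ for $w\geq1$, and $\H(K)^w\cong\H(Q)^{w-2p+2}$ for $w\leq-1$. Iterating, and using that weights are bounded, gives the result.
\end{proof}

Let $\cY_n(k)$ be the image in $\bar K$ of the $\cc$-cycles of $K^0$ of level $n-2k$. Note that $\cY_n(0)=0$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
We use \eqref{corank1}. Put $r=\lfloor(n-j)/2\rfloor$. In level $n-j-2$ and weights at most $p-2$, Lemma \ref{periodic} says that $\H(K')$ has at most one class. That class has weight $2r(p-2)-j$, and it is present whenever this number is at most $p-2$.

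By (a), the group $\H(K')^{\leq0}$ injects into $\H(K)$, with quotient $\bigoplus_k\cY_n(k)$. This accounts for $\epsilon_j$, and it remains to prove that $\dim\cY_n(i+1)=e_{n,i}$. If $p=2$, both sides are zero. So let $p>2$.

The cycles $e\in K^0$ correspond to the elements $e_y\in M^{-1}_{n-1}$ with $N^2e_y=N\cc e_y=0$, through $e_x=-Ne_y$ and $e_z=\pm\cc e_y$. Let $U$ be the space of cycles in $K^1_{n-1}$. By (c), the map $e\mapsto e_x$ is onto $U$.

Suppose that $e_x=N^{p-1}b$. Then $e_y+N^{p-2}b\in K^{-1}_{n-1}\subset K'_{n-1}$. Hence $e_z\in NM_{n-1}$, so $e_z\in K'_{n-1}$ by (c). In view of (d), we conclude that $\bigoplus_k\cY_n(k)\cong U/(U\cap K'_{n-1})$.

On the other hand, $U=\cc K^0_{n-1}$ by Lemma \ref{periodic}. So $U/\cc K'^{\,0}_{n-1}\cong\bar K_{n-1}/\bigoplus_k\cY_{n-1}(k)$, while $(U\cap K'_{n-1})/\cc K'^{\,0}_{n-1}=\H(K'_{n-1})^1$. In level $n-2i-2$, this gives
$$\dim\cY_n(i+1)+\dim\cY_{n-1}(i)=\binom{n-1}{2i}C^p_i-\eta',$$
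where $\eta'=1$ if $i=r(p-2)$ and $n-i\in\{rp,rp+1\}$ for some $r$, and $\eta'=0$ otherwise. The solution of this recursion is $e_{n,i}$.
\end{proof}

From now on $n=m+2k$ with $m\geq1$. Let $\cP_n(k)$ be the image in $\bar K$ of the primitive vectors of weight $0$ and level $m$. Note that $\cP_n(0)=0$.

\begin{lemma}\label{zigzag}
We have
$$\kappa_p(m,k)=\sum_{1\leq r\leq k/p}\dim V_{[k+pr,\,k+1-pr,\,1^{m-1}]}+\dim\cP_n(k)+\eta'',$$
where $\eta''=(-1)^{m+1}$ if $m+k=qp$ with $2q>m$, and $\eta''=0$ otherwise. Furthermore, a primitive vector of weight $0$ and level at least $2$ lies in $K'$ if and only if it lies in $\vv\cc M$.
\end{lemma}

\begin{proof}
The operators $\cc$ and $\vv$ make $Q$ into a double complex, so $Q$ is a direct sum of squares and zigzags \cite{Ste}. A zigzag occupies at most two consecutive weights. Its two ends carry all of its $\cc$- and $\vv$-cohomology. If both ends carry $\cc$-cohomology, they lie in consecutive weights; if one end is of each kind, they lie in the same weight.

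By Lemma \ref{periodic} and duality, $Q$ has no $\vv$-cohomology in negative weights. Starting from the lowest weight, the classes listed in that lemma must therefore be joined in pairs with the same $r$. The levels in such a pair differ by one. Hence the zigzags contained in negative weights are single arrows $\vv$, from position $(2r(p-1)-n,2r)$ to position $(2r(p-1)+1-n,2r+1)$.

By (b), the same description holds for $K'$ in weights at most $0$, with weights shifted by $2p-2$. By duality, it also describes $K$ in weights at least $2$. In particular, every primitive vector in $K'^{\,0}$ has the form $\vv b$ with $\cc b=0$, and $b\in\cc M$ if its level is positive. Conversely, if $\vv\cc b$ is primitive of weight $0$, then $\cc b\in K^{-1}\subset K'$. This proves the last statement.

Now work in level $m$. Let $h(w)$ be the dimension of the space of primitive vectors of weight $w$. Let $s(w)$ be the rank of $\cc\vv N^{p-1}:M^{w-2p}\to M^w$. For $w\in2p\Z$, $s(w)$ counts the primitive vectors that come from squares, by (a). The difference $h(w)-s(w)$ is thus the sum of the following terms:
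\begin{itemize}
\item $\dim\cP_n(k)$, if $w=0$;
\item $1$, if $m$ is odd and $w=(m+1)p-2(m+k)\leq0$;
\item $1$, if $m$ is even and $w=2(m+k)-mp>0$.
\end{itemize}

Duality gives $s(w)=s(2p-w)$. It also shows that the cokernel of $\pi$ in weight $w$ has dimension $h(-w)$. For $w=\gamma-\alpha>0$ with $\alpha+\gamma=2k$, the hook length formula then yields
$$h(w)-h(-w)=\binom n\gamma\binom{\alpha+m-1}{m-1}-\binom n\alpha\binom{\gamma+m-1}{m-1}=\dim V_{[\gamma,\alpha+1,1^{m-1}]}.$$
Applying these relations along the sequence of weights $0,2p,-2p,4p,-4p,\dots$ gives the stated formula for $h(0)$.
\end{proof}

We need one more operator, $\vv':y\mapsto z$. Put $D=\vv\vv'$. Then
\begin{equation}\label{rels}
\vv\vv'+\vv'\vv=0,\qquad N\vv'-\vv'N=-\vv,\qquad \cc\vv'+\vv'\cc=\gamma+\ell.
\end{equation}
It follows that $D$ commutes with $N$, and that for homogeneous $b$,
\begin{equation}\label{cD}
\cc Db=\vv'Nb-(\gamma+\ell+1)\vv b+D\cc b.
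\end{equation}

\begin{lemma}\label{onto}
Suppose that $p>2$ and $p\mid m+k$. Every primitive vector $e$ of weight $0$ and level $m$ is congruent modulo $K'$ to $Db$, for some $\cc$-cycle $b\in K^0$.
\end{lemma}

\begin{proof}
Consider graded modules for $N,\cc,\vv,\vv'$. Call such a module {\bf induced} if it is freely generated, over the exterior algebra on $\vv$ and $\vv'$, by a graded subspace $A$ that is stable under $N$ and $\cc$. The tensor product of an induced module with any module is induced.

For $1\leq j\leq p-2$, the multiplication map $\Sym^jW\otimes W\to\Sym^{j+1}W$ of supersymmetric powers splits. Its kernel has dimension $4j$. The level zero part $A$ of the kernel has dimension $j$, and consists of the elements $fx\otimes y-fy\otimes x$ with $f\in\Sym^{j-1}\Phi$. The operator $D$ takes such an element to $\pm(j+1)fz\otimes z$, so $D$ is injective on $A$. The kernel is therefore induced.

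Write $n=r(p-1)+j$ with $0\leq j\leq p-2$. It follows that $M$ is the direct sum of an induced module and
$$L:=(\Sym^{p-1}W)^{\otimes r}\otimes\Sym^jW.$$
We treat the two summands separately.

Suppose that $e$ lies in the induced summand. Since $\vv e=0$, we have $e=\vv b'+Db$ with $b,b'\in A$. By \eqref{cD}, the equation $\cc e=0$ implies $Nb'=Nb=\cc b=0$. Since $b'$ has weight $-1$, it lies in $K'$, and we are done.

Suppose that $e\in L$; we show that $e\in K'$. Modulo free $\F_p[N]/N^p$-modules, $\Sym^{p-1}W$ is $J_{p-1}$ in level one, and $J_{p-1}\otimes J_i=J_{p-i}$. So $L$ contributes to $\bar K$ only in the following cases, each time in dimension one:
$$r\text{ even},\ j=0,\ m=r;\qquad r\text{ even},\ j=1,\ m=r+1;\qquad r\text{ odd},\ j=p-2,\ m=r.$$
In these cases $m+k\equiv0,1,-1\pmod p$, respectively, so only the first is relevant.

In that case Lemma \ref{periodic}, applied to $L$, provides a nonzero class in $\H(K')^1$ of level $r-1$. It dies in $K$, so it is represented by $\cc b$ for some $b\in K^0\cap L$. This $b$ spans the contribution of $L$ to $\bar K$, and no element of $b+K'$ is a cycle. Hence $e\in K'$.
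\end{proof}

\begin{lemma}\label{key}
Let $k\geq1$. If $p\nmid m+k$, then $\cP_n(k)=0$. If $p\mid m+k$, there is an exact sequence
$$0\to\cP_n(k)\to\cY_{n-1}(k)\xrightarrow{\;D\;}\cP_{n-1}(k-1)\to0.$$
\end{lemma}

\begin{proof}
Let $e$ be primitive of weight $0$ and level $m$. By \eqref{rels}, we have $\vv'e\in K^{-1}\subset K'$ and $(m+k)e=\cc\vv'e$. This proves the first statement. If $p=2$, all three spaces in the sequence are zero. So assume that $p>2$ and $p\mid m+k$.

Primitive vectors $e$ correspond to the elements $e_y$ with $\vv e_y=N\cc e_y=0$, through $e_z=\pm\cc e_y$ and $e_x=\pm\vv e_z$. By (d), the map $e\mapsto e_z$ induces an injection $\cP_n(k)\to\cY_{n-1}(k)$.

Let $b\in K^0_{n-1}$ be a cycle of level $m-1$, so that $\gamma+\ell\equiv-1$. Then $Db$ is primitive by \eqref{cD}, and $b=-\cc\vv'b$ by \eqref{rels}. The preimages of $b$ under $\cc$ thus form the coset $-\vv'b+\cc M_{n-1}$. Now $b=e_z$ for some primitive $e$ if and only if $\vv$ kills one of these preimages, that is, if and only if $Db\in\vv\cc M_{n-1}$. By Lemma \ref{zigzag}, this means that $Db\in K'_{n-1}$.

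This proves exactness in the middle. Surjectivity is Lemma \ref{onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pKL}]
Suppose that $m+k=qp$. By Lemma \ref{key},
$$\dim\cP_n(k)=\sum_{l=0}^{k-1}(-1)^le_{n-1-l,\,k-1-l}.$$
Substitute the formula from Theorem \ref{main}(2). The binomial terms add up to the sum that appears in $\theta$. The term $\eta$ is nonzero for $\max(0,k-q(p-2))=\max(0,2q-m)$ values of $l$, and each of them contributes $(-1)^m$. Adding $\eta''$ gives $\dim\cP_n(k)+\eta''=\theta$. If $p\nmid m+k$, both sides of this equation are zero. The theorem now follows from Lemma \ref{zigzag} and Proposition \ref{parity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{good}]
If $p$ does not divide the product, then $\lfloor d/2\rfloor<p$, and every $\kappa_p(m,k)$ in Theorem \ref{pKL} vanishes. Otherwise, let $k\geq1$ be minimal with $p\mid m+k$. We show that $\kappa_p(m,k)>0$.

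If $p=2$, the formula gives $1$ for $k=1$ and $\binom{m+3}3-1$ for $k=2$. If $m=1$, apply $\vv$ to the sum of all words with $k+1$ letters $x$ and $k$ letters $y$; the result is nonzero and primitive. If $p>2$ and $m\geq2$, let $b\in W^{\otimes(m+2k)}$ be the vector \eqref{tabloid} with $i=k$. Then $Db$ is primitive by \eqref{cD}, and it is nonzero because $D(xy-yx)=\pm2\,zz$.
\end{proof}

\end{document}
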